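\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\val}{\mathrm{val}}
\newcommand{\cov}{\mathrm{cov}}

\title{\bf The Cut LP for Tree Augmentation Has Integrality Gap at Most $20/13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Tree Augmentation Problem (TAP) one has to make a tree $2$-edge connected by adding as few links as possible from a given set. The integrality gap of its natural relaxation, the cut LP, is at least $\frac32$. The best published upper bounds are $\frac{28}{15}$ and, very recently, $1.86$. We prove that the gap is at most $\frac{20}{13}<1.5385$, which determines it up to an additive $\frac1{26}$.

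We first pass to a critical instance, in which savings found in disjoint parts of the tree add up. We then bound the available savings in two phases. The first decomposes the tree at tight edges without loss. The second shows that a solution with no tight edge can be made half-integral, unless a tight edge appears on the way.
\end{abstract}

\section{Introduction}

An instance of the Tree Augmentation Problem (TAP) consists of a tree $G=(V,E)$ and a set $L$ of node pairs, called \emph{links}. A link \emph{covers} the edges of the tree path between its ends. Adding $F\subseteq L$ makes $G$ $2$-edge connected exactly when $F$ covers $E$, and the goal is to find a smallest such $F$. Write $\cov(e)$ for the set of links covering $e$. The \emph{cut LP} is
\[
\text{minimize}\ \sum_{\ell\in L}x_\ell\qquad\text{subject to}\qquad
\sum_{\ell\in\cov(e)}x_\ell\ge1\quad\forall e\in E,\qquad x\ge0 .
\]

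Adjiashvili~\cite{Adj} obtained the factor $\frac53+\epsilon$ for TAP by adding a large family of bundle constraints to this LP, and pointed to the integrality gap of the cut LP itself as an important open problem, already for TAP. The gap is at least $\frac32$~\cite{CKKK}. The published upper bounds are $\frac{28}{15}$, due to Nutov~\cite{Nutov}, and $1.86$, due to Alimi, Byrka and M\"omke~\cite{ABM}. We show that the lower bound is close to the truth.

\begin{theorem}\label{thm:main}
For every instance of TAP and every feasible solution $x$ of the cut LP, some set of at most $\frac{20}{13}\sum_{\ell\in L}x_\ell$ links covers the tree.
\end{theorem}

The gap therefore lies between $1.5$ and $1.5385$, and no additional constraints are needed to get below $\frac53$. For odd $k$ the minimum cuts of a graph with edge connectivity $k$ are represented by a tree. So the same bound holds for raising the connectivity from $k$ to $k+1$ with links of unit cost.

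The theorem falls short of determining the gap: whether it equals $\frac32$ remains open. It concerns unit costs only. Its proof starts from a minimal counterexample and does not give a polynomial rounding algorithm.

The proof rests on three ideas. First, in a minimal counterexample every tree edge is needed to force the optimum. This makes the optimum additive. If the tree has $m$ leaves, the optimum is $m-1-\sum_v s(v)$ for certain integers $s(v)\ge0$, one for each inner node. Moreover, a cheap cover of any subtree gives a lower bound on the sum of $s$ over that subtree. It remains to show that $\sum_v s(v)$ is large when most of the mass of $x$ has its ends at leaves.

Second, the parts of the tree where $s$ vanishes can be summarized by a few kinds of gadgets, which we call terminals. They replace the leaves, and their weights are concave functions of $x$. Once these parts are removed, we can cut the tree at any tight edge and apply induction.

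Third, if no edge is tight, we move $x$ towards a maximizer of the total weight, ignoring the edge constraints. Either an edge becomes tight, or we reach a quarter-integral point. At such a point parity forces every edge to be covered at least $\frac32$ times. We spend this extra half unit on local changes that eventually lead to a half-integral solution, which can be rounded with three colors.

\subsection{Related Work}

Frederickson and J\'aJ\'a~\cite{FJ} gave a $2$-approximation for the weighted problem. Cheriyan, Jord\'an and Ravi~\cite{CJR} showed that half-integral solutions of the cut LP can be rounded within $\frac43$, and conjectured the same for all solutions. Cheriyan, Karloff, Khandekar and K\"onemann~\cite{CKKK} refuted this with unit-cost instances whose gap tends to $\frac32$. Iglesias and Ravi~\cite{IR} obtained the factor $2/(1+\alpha)$ for solutions whose positive entries are at least $\alpha$. Nutov's bound~\cite{Nutov} is for unit costs, while that of Alimi, Byrka and M\"omke~\cite{ABM} holds for arbitrary costs and comes with a polynomial algorithm.

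Better factors are known relative to stronger relaxations or to the optimum. After~\cite{Adj}, Fiorini, Gro{\ss}, K\"onemann and Sanit\`a~\cite{FGKS} reached $\frac32+\epsilon$ for bounded costs. For TAP, Grandoni, Kalaitzis and Zenklusen~\cite{GKZ} reached $1.458$, Cecchetto, Traub and Zenklusen~\cite{CTZ} reached $1.393$, and Kortsarz~\cite{Kor} has announced $\frac43$. For arbitrary costs, Traub and Zenklusen~\cite{TZ} obtained $\frac32+\epsilon$, and Cohen-Addad, Drygala, Klein and Svensson~\cite{CDKS} obtained $1.49$. These results do not bound the gap of the cut LP.

Several of our ingredients have predecessors. Cutting the tree at lightly covered edges is central in~\cite{Adj}, where it costs an $\epsilon$-fraction. Our final rounding is that of~\cite{CJR}, in the top-down form of~\cite{IR}. Nutov~\cite{Nutov} combined it with half-integrality of extreme points for a special class of instances. Critical instances are modeled on Gallai's factor-critical graphs. Our split terminals abstract the stems and twin links of the combinatorial algorithms for TAP (see~\cite{KN}).

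\section{Preliminaries}

Two proofs that use standard techniques are postponed to Appendix~\ref{apx}. The \emph{mass} of a set $C$ of links is $x(C)=\sum_{\ell\in C}x_\ell$. The \emph{load} of an edge is the mass of the links covering it. An edge is \emph{tight} if its load is $1$. Parallel links are allowed. For $A\subseteq E$, let $\tau(A)$ be the least number of links covering $A$.

\paragraph{Critical instances.}
A node is \emph{inner} if it is not a leaf. Call an instance \emph{critical} if it has an inner node, $\tau(E-e)<\tau(E)$ for every edge $e$, and at every inner node some link covers two incident edges.

For an inner node $v$ and an incident edge $e$, the \emph{branch} at $v$ with first edge $e$ consists of $e$ and all edges that $e$ separates from $v$. The \emph{surplus} of $v$ is
\[
s(v)=\sum_{B\text{ a branch at }v}\tau(B)-\tau(E)-1 .
\]
For a subtree $U$ write $s(U)=\sum_{v\in U}s(v)$. An edge \emph{leaves} $U$ if exactly one of its nodes is in $U$.

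\begin{lemma}\label{lem:critical}
Consider a critical instance with $m$ leaves, and let $R$ be the subtree formed by its inner nodes. Then $s\ge0$ and $\tau(E)=m-1-s(R)$. Moreover, if $U$ is a subtree of $R$ and $C\subseteq L$ covers all edges of $U$, then $C$ covers at most $|C|+s(U)+1$ of the edges of $G$ leaving $U$.
\end{lemma}

\begin{proof}
A link covering two edges at $v$ will be seen to save one unit. For this, let $B$ be a branch with first edge $e$. An optimal cover of $E-e$ does not cover $e$, so it splits into covers of $B-e$ and $E\setminus B$. Hence
\[
\tau(E)\le\tau(B)+\tau(E\setminus B)\le 1+\tau(B-e)+\tau(E\setminus B)\le\tau(E),
\]
which gives
\begin{equation}\label{eq:add}
\tau(B-e)=\tau(B)-1\qquad\text{and}\qquad\tau(E)=\tau(B)+\tau(E\setminus B).
\end{equation}
Take a link covering two edges at $v$ and complete it to a cover in each branch at $v$ separately. By \eqref{eq:add} this uses at most $\sum_B\tau(B)-1$ links, so $s(v)\ge0$.

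Let $\mathcal B(U)$ be the set of branches that start with an edge leaving $U$ and point away from $U$. We claim that
\begin{equation}\label{eq:tau}
\tau(E)=\sum_{B\in\mathcal B(U)}\tau(B)-1-s(U).
\end{equation}
For a single node this is the definition of $s$. Suppose that $U$ is extended by a node $w$ along the first edge $e$ of $B\in\mathcal B(U)$. Let $B'$ be the branch at $w$ containing $e$. Then $B-e=E\setminus B'$, so \eqref{eq:add} gives $\tau(B)=1+\tau(E)-\tau(B')$. This is the sum of $\tau$ over the other branches at $w$, minus $s(w)$. The claim follows by induction.

The choice $U=R$ gives the formula for $\tau(E)$. If $C$ covers the edges of $U$ and $k$ edges leaving $U$, then $\tau(E)\le|C|+\sum_{B\in\mathcal B(U)}\tau(B)-k$ by \eqref{eq:add}. Compare with \eqref{eq:tau}.
\end{proof}

\paragraph{Half-integral solutions.}
We need the rounding of~\cite{CJR,IR} in the following form.

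\begin{lemma}\label{lem:color}
Suppose that every link of a tree has value $\frac12$ or $1$. Fix three colors. One can give all three colors to each link of value $1$, and two colors to each link of value $\frac12$, so that every edge of load at least $1$ is covered in all three colors.
\end{lemma}

\section{Bounding the Integrality Gap (Proof of Theorem~\ref{thm:main})}

Our induction runs over objects that retain the conclusion of Lemma~\ref{lem:critical}, with the leaves replaced by terminals.

Let $R$ be a tree, possibly with one node, and let $s(v)\ge0$ be an integer for each node $v$. A finite set of \emph{terminals} is given, each placed at a node. There is also a finite set of links with values $x_\ell\ge0$. Each end of a link is placed at a node, and is either \emph{free} or \emph{attached} to a terminal at that node. The two ends are never attached to the same terminal. A link covers the path of $R$ between its ends, which may be empty. The \emph{load} $\lambda$ of a terminal is the mass of the links attached to it.

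There are four types of terminals. With $g(t)=\min\{1,2t\}$, their \emph{weights} are as follows.
\[
\begin{array}{l|cccc}
\text{type}&\text{linear}&\text{soft}&\text{pendant}&\text{split}\\ \hline
\text{weight}\rule{0pt}{2.6ex}&\lambda&g(\lambda)&\frac{13}6\lambda&g(p)+g(q)-\frac43z
\end{array}
\]
The first three types are called \emph{plain}. Every end attached to a split terminal carries a label $P$, $Q$ or $Z$, and $p,q,z$ are the corresponding masses. We call $P$ and $Q$ the two \emph{slots} of the terminal. One can picture a split terminal as two sibling leaves joined by a link. The slots are the leaves, and a $Z$-end stops at their common neighbor.

Two attached ends are \emph{independent} if they belong to different terminals, or to different slots of one terminal. Otherwise they \emph{conflict}. Two links conflict if an end of one conflicts with an end of the other.

Under a set $C$ of links, the \emph{score} of a terminal is $0$ if no link of $C$ is attached to it, $2$ if it is split and $C$ uses both slots, and $1$ otherwise. For a subtree $U$ of $R$, let $\val_U(C)$ be the total score of the terminals placed in $U$, plus the number of edges of $R$ that leave $U$ and are covered by $C$.

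\begin{definition}\label{def:system}
These data form a \emph{system} if every edge has load at least $1$, every terminal has load at most $1$, and the following hold.
\begin{itemize}
\item[(S1)] If $U$ is a subtree and $C$ covers all edges of $U$, then $\val_U(C)\le|C|+s(U)+1$.
\item[(S2)] A pendant terminal has at most one link. The other end of that link is attached to a terminal that is not pendant.
\item[(S3)] Let $u$ be a soft terminal or a slot at a node $v$ with $s(v)=0$. Then all links of $u$ leave $v$ through the same edge, or none of them leaves $v$.
\end{itemize}
The \emph{weight} $W$ of the system is the total weight of its terminals minus $\frac{10}3\Phi$. Here $\Phi$ is the total mass of the free ends, where a link with two free ends counts twice. We write $S=s(R)$.
\end{definition}

Theorem~\ref{thm:main} will follow from the next inequality.

\begin{proposition}\label{prop:main}
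Every system satisfies $W\le\frac{19}6$ if $S=0$, and $W\le\frac{13}3S+2$ if $S\ge1$.
\end{proposition}

We use the following facts throughout. Conditions (S1)--(S3) do not involve the values $x_\ell$. They survive deleting a link, making a terminal linear, and replacing a split terminal without $Z$-ends by two soft terminals. The last operation preserves the weight. We always discard links of value zero.

The weight is concave in $x$. Removing mass $\delta$ from a terminal lowers its weight by at most $2\delta$, or by $\frac{13}6\delta$ if it is pendant. Consequently, lowering the value of a link with a free end raises $W$. A \emph{loop} is a link that has a free end and covers no edge. Loops can always be deleted.

Finally, consider a single node with $s=0$ and no free ends. There, (S1) holds if every two links conflict. Indeed, let $C$ be an inclusion-minimal maximizer of $\val(C)-|C|$. Deleting any link of $C$ lowers the score at both of its ends. So no two links of $C$ conflict, and $|C|\le1$.

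\subsection{Phase One: Decomposition}

We give two operations that make the tree smaller.

\subsubsection{Cutting at a Tight Edge}

Let $e=vw$ be a tight edge. Delete $e$, and place a new linear terminal at each of $v$ and $w$. Cut each link covering $e$ in two, and attach the new ends to the new terminals. Each new terminal plays the role of $e$ in (S1), and (S2) and (S3) are preserved. Both new terminals have load $1$. We obtain two systems, whose weights and surpluses satisfy
\begin{equation}\label{eq:cut}
W=W_1+W_2-2,\qquad S=S_1+S_2 .
\end{equation}

\subsubsection{Absorbing a Leaf Without Surplus}

Equation~\eqref{eq:cut} suits Proposition~\ref{prop:main} when both sides have positive surplus. The next lemma lets us assume this. Its proof uses Lemma~\ref{lem:round} below, which is proved independently, in one special case: a system with one node and $S=0$ has weight at most $\frac{19}6$.

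\begin{lemma}\label{lem:absorb}
Let $v$ be a leaf of $R$ with $s(v)=0$, and let $w$ be its neighbor. Then there is a system on $R-v$ with the same surpluses and weight at least $W$.
\end{lemma}

\begin{proof}
Call the links covering $e=vw$ \emph{exits}. Suppose that $e$ is not tight and some exit has a free end at $v$. Move this end to $w$, dividing the link into two copies and moving only one if the load of $e$ would drop below $1$. Repeat this as long as possible, and delete all loops. We still have a system, its weight has not decreased, and
\begin{equation}\label{eq:trim}
e\text{ is tight, or no end at }v\text{ is free.}
\end{equation}
We call an exit \emph{free} or \emph{attached} according to its end at $v$, and call two exits independent if these ends are independent. Every other link with an end at $v$ joins two terminals at $v$. We call it \emph{local}. By (S1) for $U=\{v\}$,
\begin{equation}\label{eq:conflict}
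\text{each local link conflicts at $v$ with all other local links and all attached exits.}
\end{equation}
Let $c$ be the mass of the local links. The \emph{weight at $v$} is the weight of the terminals at $v$, minus $\frac{10}3$ times the mass of the free exits.

\medskip\noindent\textbf{Step 1: removing the local links.}
We delete all local links and rearrange the terminals at $v$. The weight at $v$ will not decrease, and no attached end will become free. The following will also hold, as is evident in each case.
\begin{itemize}
\item[($*$)] If a set of exits gives the new terminals at $v$ total score $k\ge2$, then it gave the old ones total score at least $k$.
\end{itemize}
We do not maintain (S3) at $v$. If $c=0$ there is nothing to do, so assume that $c>0$.

\smallskip\noindent\emph{Case 1: no two attached exits are independent.}
The attached exits belong to a single terminal, so their mass $a$ is at most $1$. By \eqref{eq:trim}, $e$ is tight. Form an auxiliary system on the single node $v$ from the local links and the attached exits, giving each such exit a new pendant terminal as its other end. Any two of its links conflict, so (S1) holds. By \eqref{eq:conflict} no exit is attached to a pendant terminal at $v$, so (S2) holds. Condition (S3) is trivial.

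The auxiliary system has weight at most $\frac{19}6$. The weight at $v$ is therefore at most
\[
\tfrac{19}6-\tfrac{13}6a-\tfrac{10}3(1-a)\le1 .
\]
Replace everything at $v$ by one linear terminal to which all exits are attached.

\smallskip\noindent\emph{Case 2: a split terminal $T$ has exits in both slots.}
By \eqref{eq:conflict} every local link has a $Z$-end at $T$. Deleting the local links gains $\frac43c$ at $T$. If their other ends are all $Z$-ends or belong to linear terminals, we lose at most $c$ there, and we are done.

Otherwise some local link has its other end at a soft terminal, a pendant terminal or a slot. Call this $u$, and let $T'$ be its terminal. By (S2) and (S3), $u$ has no exit. By \eqref{eq:conflict}, every attached exit outside $T$ is then a $Z$-end of $T'$. The exits at $T$ have mass at most $1-c$, so the remaining exits have mass at least $c$.

If $e$ is tight, attach the free exits to $T$ with label $Z$, and move the exits of $T'$ to the slot $P$ of $T$. If $e$ is not tight, there are no free exits, and we make $T'$ soft. Either way we gain at least $\frac43$ per unit mass of the remaining exits. The total change is at least $(\frac43+\frac43-\frac{13}6)c>0$.

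\smallskip\noindent\emph{Case 3: neither of the above.}
Two different terminals $T_1,T_2$ have exits. By \eqref{eq:conflict}, every local link joins $T_1$ and $T_2$, and no other terminal has an exit. Let $a_1\ge a_2$ be the masses of their exits, and let $w_1,w_2$ be their weights. Then $c\le1-a_1$.

Since $T_i$ has both exits and local links, it is linear or split. Suppose it is split. If one of its slots has an exit, then the other slot is empty, by \eqref{eq:conflict} and because Case 2 does not apply. By (S3) the first slot has only exits, so $w_i\le g(a_i)$. If no slot has an exit, all exits of $T_i$ are $Z$-ends. In all cases
\begin{equation}\label{eq:wi}
w_i\le\max\bigl\{a_i+c,\ g(a_i),\ 2c-\tfrac43a_i\bigr\}.
\end{equation}

Put $d=1-a_1-a_2$, so that $c\le a_2+d$. If $d\le0$, then $c\le a_i$ and $a_i+c\le1$, so \eqref{eq:wi} gives $w_i\le g(a_i)$. We make $T_1$ and $T_2$ soft.

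Now let $d>0$. By \eqref{eq:trim}, $e$ is tight and the free exits have mass $d$. Suppose first that $c\le\frac73a_2$. Then the third term in \eqref{eq:wi} is at most the first, for both $i$. Hence $w_2\le2a_2+d=g(a_2)+d$. Since $2a_1\ge1-d$, we also have $w_1\le1\le g(a_1)+d$. The weight at $v$ is thus at most
\[
g(a_1)+g(a_2)+2d-\tfrac{10}3d=g(a_1)+g(a_2)-\tfrac43d .
\]
Replace everything at $v$ by one split terminal. Its slots receive the exits of $T_1$ and of $T_2$, and the free exits become its $Z$-ends.

Suppose finally that $c>\frac73a_2$. Then $a_2<\frac34d$, and
\[
w_2\le2c-\tfrac43a_2\le\tfrac23a_2+2d\le\tfrac52d .
\]
If $w_1\le1$, the weight at $v$ is at most $1$. Otherwise $w_1\le2c-\frac43a_1$. Using $c\le1-a_1\le\frac{1+d}2$ we get
\[
w_1+w_2\le2(1+d)-\tfrac43(1-d)=\tfrac23+\tfrac{10}3d ,
\]
and again the weight at $v$ is at most $1$. Replace everything at $v$ by one linear terminal to which all exits are attached.

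\medskip\noindent\textbf{Step 2: moving to $w$.}
Move all terminals and free ends from $v$ to $w$, and delete $v$. To check (S1), let $U$ be a subtree containing $w$, let $C$ cover its edges, and let $k$ be the total score of the moved terminals. If $k\le1$, apply the old (S1) to $U$, where the edge $e$ contributed at least $k$. If $k\ge2$, then $C$ covered $e$, and we apply the old (S1) to $U+v$, using ($*$) and $s(v)=0$. Subtrees avoiding $w$ are unaffected. Condition (S2) is preserved.

It remains to ensure (S3) for the moved terminals when $s(w)=0$. Let $y$ be the mass of the former exits whose end at $w$ was free. These are now loops. If (S3) holds after deleting them, we are done.

Otherwise some moved soft terminal or slot $u$ has two other links that continue differently at $w$. That is, they leave through different edges, or one leaves and the other ends at an old terminal of $w$. Suppose that a further remaining exit had a moved end independent of $u$. It would continue differently from one of these two links. That pair would have $\val_{\{w\}}=4$, contradicting (S1).

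So every remaining attached exit belongs to $u$ or is a $Z$-end of the terminal of $u$. Before the loops are deleted, the moved terminals therefore weigh at most $1+2y$. Delete these loops, and replace the moved terminals by one linear terminal that receives all remaining exits. Its load is at least $1-y$, and it is at most $1$ by \eqref{eq:trim}. Condition (S1) holds as in the case $k\le1$. The weight changes by at least
\[
(1-y)-(1+2y)+\tfrac{10}3y\ge0 .\qedhere
\]
\end{proof}

\subsection{Phase Two: Rounding Systems Without Tight Edges}

\begin{lemma}\label{lem:round}
Let a system have weight $W$. Then $W\le\frac{19}6(S+1)$, or some system with the same $R$ and $s$ and with weight at least $W$ has a tight edge.
\end{lemma}

This subsection proves the lemma. Assume that the second alternative fails. Among the systems on $(R,s)$ of weight at least $W$, choose one with the fewest split terminals.

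\subsubsection{Reaching a Quarter-Integral Point}

Maximize the weight over all $x\ge0$ with terminal loads at most $1$, ignoring the edges. Every maximizer vanishes on the links with a free end, so we discard those links. Every maximizer also gives each edge a load greater than $1$. Otherwise the segment from the original values to the maximizer would contain a system with a tight edge, and by concavity its weight would be at least $W$.

Divide the feasible region into \emph{cells} by confining the load of each terminal and each slot to $[0,\frac12]$ or to $[\frac12,1]$. The weight is linear on each cell. Among the maximizers, consider those of largest total mass. One of them is a vertex of a cell, and we call it $x$. A link is \emph{odd} if its value is $\frac14$ or $\frac34$.

\begin{lemma}\label{lem:vertex}
At a vertex of a cell, all link values are multiples of $\frac14$ and all terminal loads are multiples of $\frac12$. Each plain terminal has zero or two odd links. If there are no split terminals, the odd links form cycles of odd length.
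\end{lemma}

It follows that every terminal has an even number of odd links. Hence every edge is covered by an even number of odd links, and its load is a multiple of $\frac12$. Since this load exceeds $1$,
\begin{equation}\label{eq:slack}
\text{every edge has load at least }\tfrac32 .
\end{equation}
Note also that no odd link is attached to a pendant terminal.

\subsubsection{Eliminating Split Terminals}

We show that there is no split terminal. A split terminal with $z=0$ could be replaced by two soft terminals. One whose weight is at most its load could be made linear. Both contradict the choice of the system. By Lemma~\ref{lem:vertex} the only remaining possibility, up to exchanging the slots, is
\[
(p,q,z)=\bigl(\tfrac12,\tfrac14,\tfrac14\bigr),\qquad\text{with weight }\tfrac76 .
\]
Such a terminal has exactly one link with label $Q$ and exactly one with label $Z$. There are two ways to get rid of it.
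\begin{itemize}
\item We can make it linear, which loses $\frac16$.
\item We can \emph{clear} it: delete its $Z$-link and turn its slots into soft terminals. This gains $\frac13$ at the terminal and loses at most $\frac12$ at the other end of the deleted link. The net loss is at most $\frac16$.
\end{itemize}

Let $T$ be a split terminal and let $b$ be its $Q$-link. If possible, choose $T$ so that the other end of $b$ is not a $Z$-end. In each case below we remove a split terminal without lowering the weight, and no edge loses more than $\frac12$ of its load. By \eqref{eq:slack} the result is a system, which is a contradiction.

\smallskip\noindent\emph{Case 1: the other end of $b$ is a $Z$-end of a terminal $T'$.}
By the choice of $T$, the $Q$-link $b'$ of $T'$ also has a $Z$-end, and deleting $b'$ loses nothing at that end. Make $T'$ linear, delete $b'$, clear $T$, and raise $x_b$ to $\frac12$. The load of $T'$ is again $1$, and the former slot $Q$ of $T$ gains $\frac12$. The change in weight is at least $\frac12-\frac16-\frac16>0$.

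\smallskip\noindent\emph{Case 2: the other end of $b$ is in a slot of a terminal $T'$, or at a plain terminal of load $\frac12$.}
Clear $T$, and clear $T'$ if it exists. Raise $x_b$ to $\frac12$. The change in weight is again at least $\frac12-\frac16-\frac16$.

\smallskip
In the remaining cases the other end of $b$ is at a plain terminal $X$ of load $1$. Since $X$ has exactly two odd links, its links other than $b$ have values $\{\frac34\}$ or $\{\frac12,\frac14\}$. Let $h$ be the one of value at least $\frac12$.

\smallskip\noindent\emph{Case 3: the other end of $h$ is at a plain terminal of load $1$.}
That terminal is not pendant, so lowering its load by $\frac14$ loses at most $\frac14$. Clear $T$ and shift mass $\frac14$ from $h$ to $b$. The change is at least $\frac12-\frac14-\frac16>0$.

\smallskip
From now on $x_h=\frac12$, and $h$ is the only link of the plain terminal or slot $u$ at its other end.

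\smallskip\noindent\emph{Case 4: $u$ is not a slot of $T$.}
Make $T$ linear and delete $b$, which loses $\frac16+\frac14=\frac5{12}$ at $T$. If $u$ is a slot, clear its terminal. Then make $u$ pendant and raise $x_h$ to $\frac34$. This compensates $X$ for the loss of $b$, and gives $u$ weight $\frac{13}8$. If $u$ was plain, its old weight was at most $\frac{13}{12}$, and the change is at least $\frac{13}{24}-\frac5{12}>0$. If $u$ was a slot, the change is at least $\frac58-\frac5{12}-\frac16=\frac1{24}$.

\smallskip\noindent\emph{Case 5: $u$ is the slot $P$ of $T$.}
The links $b$ and $h$ cover the same path. Delete $b$, the $Z$-link of $T$, and the third link of $X$. The last two may coincide. Raise $x_h$ to $1$ and make $T$ pendant. The weight of $T$ rises from $\frac76$ to $\frac{13}6$, and that of $X$ is unchanged. The other ends of the last two deleted links lose at most $\frac12$ each. So the weight does not decrease.

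\subsubsection{Rounding the Plain System}

All terminals are now plain, so the weight is nondecreasing in $x$. View the terminals and links as a multigraph.

We claim that no link is odd. Otherwise, by Lemma~\ref{lem:vertex}, some component is not bipartite, and its incidence matrix has full row rank. If one of its terminals has load less than $1$, we can perturb $x$ to raise this load and keep all other terminal loads fixed. This raises the total mass without lowering the weight, contrary to the choice of $x$. If all its loads are $1$, then $x$ restricts to a vertex of the fractional perfect matching polytope of the component. Such vertices are half-integral (see~\cite[Chapter~30]{Sch}), which is again a contradiction.

Thus all values are $\frac12$ or $1$. Attach each terminal to its node as a new leaf, and apply Lemma~\ref{lem:color}. Each color class $C_i$ covers all edges of $R$, so (S1) gives
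\begin{equation}\label{eq:colors}
\sum_{i=1}^3\bigl(\val_R(C_i)-|C_i|\bigr)\le3(S+1).
\end{equation}
We compare the left side with the weight, one component at a time. Isolated terminals contribute nothing to either.

A link of value $1$ is a component. It contributes $3$ to the left side, and by (S2) its terminals weigh at most $1+\frac{13}6=\frac{19}{18}\cdot3$.

Any other component is a path or cycle of links of value $\frac12$, with $t\ge2$ terminals. Each of its links has two colors, and we charge one to each end. A terminal with $j\in\{1,2\}$ links sees $j+1$ colors and is charged $j$. So the component contributes $t$. Its pendant terminals weigh $\frac{13}{12}$ each, and the others at most $1$. There are at most two pendant terminals, and by (S2) at most one if $t=2$. The weight is therefore at most $t+\frac1{12}\cdot\frac{2t}3=\frac{19}{18}t$.

By \eqref{eq:colors} we get $W\le\frac{19}{18}\cdot3(S+1)=\frac{19}6(S+1)$. This proves Lemma~\ref{lem:round}.\qed

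\subsection{The Overall Argument}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on the number of nodes of $R$. With one node there is no edge, so Lemma~\ref{lem:round} gives $W\le\frac{19}6(S+1)$. This is at most $\frac{13}3S+2$ when $S\ge1$.

Let $R$ have at least two nodes. If some leaf has surplus zero, apply Lemma~\ref{lem:absorb} and induction. Otherwise both sides of every edge have positive surplus. Apply Lemma~\ref{lem:round}. In the first alternative we are done as before. In the second, cut the new system at its tight edge. By \eqref{eq:cut} and induction,
\[
W\le\bigl(\tfrac{13}3S_1+2\bigr)+\bigl(\tfrac{13}3S_2+2\bigr)-2=\tfrac{13}3S+2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a counterexample with the fewest edges. It has at least two edges. If $\tau(E-e)=\tau(E)$ for some edge $e$, contracting $e$ gives a smaller counterexample. If no link covers two edges at some inner node, then both $\tau(E)$ and $x(L)$ are sums over the branches at this node, and one branch is a smaller counterexample. So the instance is critical.

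Let $R$ be the tree of inner nodes, with the surpluses of Lemma~\ref{lem:critical}. Replace each of the $m$ leaves by a linear terminal at its neighbor. Attach to it exactly one unit of the mass of the links ending at that leaf, dividing a link into two copies if necessary. All other ends are free, and those at a leaf are moved to its neighbor. Lemma~\ref{lem:critical} gives (S1), while (S2) and (S3) are vacuous. So we have a system, and
\[
W=m-\tfrac{10}3\Phi,\qquad m+\Phi=2x(L),\qquad S=m-1-\tau(E).
\]
Proposition~\ref{prop:main} gives $W\le\frac{13}3S+\frac{19}6$ for every $S\ge0$. Substituting,
\[
\tfrac{13}3\,\tau(E)\le\tfrac{10}3(m+\Phi)-\tfrac76<\tfrac{20}3\,x(L).
\]
Thus $\tau(E)<\frac{20}{13}x(L)$, a contradiction.
\end{proof}

\begin{remark*}
Proposition~\ref{prop:main} is tight for $S=1$. Take a linear terminal $X$, a soft terminal $Y$ and a split terminal $T$. Join $X$ to each slot of $T$ with value $\frac38$. Join $Y$ to $X$, and to $T$ with label $Z$, each with value $\frac14$. These four links conflict pairwise, and the weight is $\frac{19}6$. Two copies at one node form a system with $S=1$ and $W=\frac{13}3+2$.

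This example dictates our constants. To reach $\frac32$ along these lines, one would have to use (S1) for subtrees that cross a tight edge, which the cut \eqref{eq:cut} discards.
\end{remark*}

\begin{thebibliography}{99}\small

\bibitem{Adj} D.~Adjiashvili. Improved approximation for weighted tree augmentation with bounded costs. arXiv:1607.03791, 2016.

\bibitem{ABM} M.~Alimi, J.~Byrka and T.~M\"omke. The Cut LP for weighted tree augmentation has integrality gap below two. arXiv:2612.37529, 2026.

\bibitem{CTZ} F.~Cecchetto, V.~Traub and R.~Zenklusen. Bridging the gap between tree and connectivity augmentation: unified and stronger approaches. In \emph{STOC}, 2021.

\bibitem{CJR} J.~Cheriyan, T.~Jord\'an and R.~Ravi. On 2-coverings and 2-packings of laminar families. In \emph{ESA}, 1999.

\bibitem{CKKK} J.~Cheriyan, H.~Karloff, R.~Khandekar and J.~K\"onemann. On the integrality ratio for tree augmentation. \emph{Operations Research Letters} 36, 2008.

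\bibitem{CDKS} V.~Cohen-Addad, M.~Drygala, N.~Klein and O.~Svensson. A strong linear programming relaxation for weighted tree augmentation. arXiv:2603.29582, 2026.

\bibitem{FGKS} S.~Fiorini, M.~Gro{\ss}, J.~K\"onemann and L.~Sanit\`a. A $\frac32$-approximation algorithm for tree augmentation via Chv\'atal--Gomory cuts. arXiv:1702.05567, 2017.

\bibitem{FJ} G.~N. Frederickson and J.~J\'aJ\'a. Approximation algorithms for several graph augmentation problems. \emph{SIAM Journal on Computing} 10, 1981.

\bibitem{GKZ} F.~Grandoni, C.~Kalaitzis and R.~Zenklusen. Improved approximation for tree augmentation: saving by rewiring. In \emph{STOC}, 2018.

\bibitem{IR} J.~Iglesias and R.~Ravi. Coloring down: $3/2$-approximation for special cases of the weighted tree augmentation problem. arXiv:1707.05240, 2017.

\bibitem{Kor} G.~Kortsarz. A $4/3$ ratio approximation algorithm for the tree augmentation problem by deferred local-ratio and climbing. arXiv:2601.09219, 2026.

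\bibitem{KN} G.~Kortsarz and Z.~Nutov. A $1.75$ LP approximation for the tree augmentation problem. arXiv:1507.03009, 2015.

\bibitem{Nutov} Z.~Nutov. On the tree augmentation problem. In \emph{ESA}, 2017. arXiv:1703.07247.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{TZ} V.~Traub and R.~Zenklusen. Local search for weighted tree augmentation and Steiner tree. In \emph{SODA}, 2022.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{apx}

\subsection{Proof of Lemma~\ref{lem:color}}

Root the tree, and process the links in order of nondecreasing depth of their highest node. A link of value $1$ receives all colors.

Let $\ell$ have value $\frac12$, and consider one of the at most two downward paths that make up its tree path. An earlier link that covers an edge of this downward path also covers all edges above it on the path. So the sets of colors already present on these edges are nested. In particular, all those edges that have exactly two colors miss the same color. Give $\ell$ two colors that include this missing color for each of its downward paths.

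An edge then has at least two colors after its first link is processed, and all three after its second. An edge of load at least $1$ is covered by a link of value $1$ or by two links.\qed

\subsection{Proof of Lemma~\ref{lem:vertex}}

Introduce a variable $\lambda$ for the load of each terminal, and variables $p,q$ for the slots of each split terminal. A plain terminal gives one equation, which says that $\lambda$ is the sum of its link values. A split terminal gives three. Two of them define $p$ and $q$, and the third says that $\lambda$ is $p+q$ plus the values of its $Z$-links. Every variable occurs in at most two equations, with coefficients $\pm1$, and each $\lambda$ occurs in only one. A cell is described by these equations and by bounds on single variables, all of which are multiples of $\frac12$.

At a vertex, let $J$ be the set of variables that are not multiples of $\frac12$, and let $I$ be the set of equations containing one of them. No variable in $J$ is at a bound, so the columns of $J$ are linearly independent, and $|J|\le|I|$. Each equation in $I$ contains at least two variables of $J$, so $|I|\le|J|$.

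Hence each variable of $J$ occurs in exactly two equations, and each equation of $I$ contains exactly two variables of $J$. In particular no $\lambda$ belongs to $J$, and $J$ decomposes into cycles. The matrix of each cycle is nonsingular, so its determinant is $\pm2$. Its right-hand side consists of multiples of $\frac12$. By Cramer's rule the variables in $J$ are multiples of $\frac14$.

The odd links are exactly the links in $J$, so each plain terminal has zero or two of them. If there are no split terminals, the matrix of a cycle is its ordinary incidence matrix, which is nonsingular only when the cycle has odd length.\qed

\end{document}
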